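\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H^2}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Illumination in non-Euclidean polygons:\\ Hyperbolic rooms and spherical rooms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Straus asked whether a room with mirrored walls is illuminated from each of its points, and whether it is illuminated from at least one. We answer both questions for polygons in the two non-Euclidean geometries.

In the hyperbolic plane both answers are yes, with no condition on the angles. In fact, for every pair of points $x,y$ of a compact polygon $P$, vertices included, the number of light rays from $x$ to $y$ of length at most $T$ is asymptotic to $\alpha_x\alpha_y e^T/(4\pi\Area P)$, where $\alpha_x$ and $\alpha_y$ are the angles of $P$ at $x$ and $y$.

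On the sphere both answers are no. For every $\varepsilon>0$ there is a simple spherical polygon in which each point illuminates less than the fraction $\varepsilon$ of the area.
\end{abstract}

\section{Introduction}

This paper solves the illumination problem for polygons in the hyperbolic plane and on the sphere.

A {\em polygon} $P$ is a compact region with connected interior, bounded by finitely many disjoint simple closed curves, each made of finitely many geodesic sides. It is {\em simple} if there is one boundary curve. A {\em light ray} follows geodesics, reflects in the sides with equal angles, and stops when it reaches a vertex. A point $x$ {\em illuminates} $y$ if some ray starts at $x$ and ends at $y$. Two questions go back to Straus in the 1950s, and were published for polygons by Klee \cite{Kle}:

\begin{enumerate}
\item[(Q1)] Does every point of $P$ illuminate all of $P$?
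\item[(Q2)] Does some point of $P$ illuminate all of $P$?
\end{enumerate}

They can be asked in each of the three geometries of constant curvature. We take these in turn, and then describe the proofs and the earlier work.

\head{I. The Euclidean plane.}
Tokarsky \cite{Tok} showed that the answer to (Q1) is no. When all angles are rational multiples of $\pi$, each point fails to illuminate only finitely many points \cite{LMW}, and there are only finitely many such pairs \cite{Wol}. So the answer to (Q2) is yes for those polygons. For irrational Euclidean polygons (Q2) is open, and we do not settle it here.

\head{II. The hyperbolic plane.}
For $x\in P$, the directions pointing into $P$ form an arc or a circle of length $\alpha_x$. Thus $\alpha_x$ is $2\pi$ in the interior, $\pi$ on a side, and the interior angle at a vertex. The {\em arrival direction} of a ray ending at $y$ is the direction at $y$ that points back along the ray. Our main result is:

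\begin{theorem}\label{main}
Let $P\subset\Hyp$ be a polygon, let $x,y\in P$, and let $I$ and $J$ be arcs of directions into $P$ at $x$ and $y$, of positive length. The number of rays from $x$ to $y$ of length at most $T$, with initial direction in $I$ and arrival direction in $J$, is asymptotic to
\[
\frac{|I|\,|J|}{4\pi\Area P}\;e^T\qquad\text{as }T\to\infty .
\]
\end{theorem}

There are no exceptional polygons and no exceptional pairs. The polygon may have reflex corners, holes and irrational angles.

\begin{corollary}\label{cor}
Let $P\subset\Hyp$ be a polygon.
\begin{enumerate}
\item[(i)] Every point of $P$ illuminates all of $P$, even with an arbitrarily narrow beam.
\item[(ii)] For any $x,y\in P$, no finite subset of $P\setminus\{x,y\}$ meets all rays from $x$ to $y$.
\item[(iii)] If the angles of $P$ at its vertices add up to $\sigma$, the number of oriented rays of length at most $T$ joining two vertices is asymptotic to $\sigma^2e^T/(4\pi\Area P)$.
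\end{enumerate}
\end{corollary}

These statements are proved in \S\S\ref{secback}--\ref{sechyp}.

\head{III. The sphere.}
Positive curvature gives the opposite behavior.

\begin{theorem}\label{sphere}
For every $\varepsilon>0$ there is a simple polygon $P\subset S^2$, contained in the $\varepsilon$-neighborhood of a segment of length $\pi/2$, with the following property. For every $x\in P$, the points illuminated by $x$ lie in a closed set of area less than $\varepsilon\Area P$.
\end{theorem}

For $\varepsilon<1$, every source therefore leaves an open region dark, and more than $1/\varepsilon$ sources are needed to light the room. The construction is elementary and is given in \S\ref{secsphere}.

\head{Outline of the proof of Theorem~\ref{main}.}
Gluing two copies of $P$ gives a hyperbolic cone surface. The cone points cut a beam of light into pieces. The difficulty is that this happens all the time, and for a particular pair $x,y$ the cuts could a priori keep falling on the rays aimed at $y$. This is exactly what happens in Tokarsky's rooms.

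We first show that a thin beam is cut only linearly often (\S\ref{seccuts}), which gives a bound on cuts that holds for every source. We then prove mixing (\S\ref{secmix}) and deduce that every beam equidistributes (\S\ref{secarcs}). Finally, we apply the bound on cuts backwards, from the cone points towards the source, to show that few cuts fall near $y$ (\S\ref{sechyp}).

\head{Previous results.}
For smooth closed hyperbolic surfaces the count in Theorem~\ref{main} is Huber's lattice point theorem \cite{Hub}, which Margulis \cite{Mar} extended to variable curvature. Lattice point counting also covers polygons that tile $\Hyp$ by reflections. A general polygon has no discrete reflection group. When all cone angles are at least $2\pi$ there are counting theorems for CAT$(-1)$ spaces \cite{Rob}, but they count geodesics that may pass through cone points, and so do not count light rays.

The closest work on general non-Euclidean polygons is that of Gutkin and Tabachnikov \cite{GT}. They show that the complexity of the billiard grows exponentially in hyperbolic polygons and subexponentially in spherical ones. They also study the spherical triangles with two right angles that we use in \S\ref{secsphere}. We know of no earlier answer to (Q1) or (Q2) in either geometry.

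\head{Related research.}
Euclidean rooms with curved walls can have open dark regions. The first example is due to L.~S.~Penrose and R.~Penrose \cite{Pen}; see also \cite{Rau,Cas}. As in their room, our spherical polygon is built from cavities that rays cannot cross. For the smallest rooms of Tokarsky's type see \cite{dWT}.

\head{Background references.}
The comparison of linear complexity with exponential expansion in \S\ref{seccuts} is the idea behind the growth lemmas for dispersing billiards \cite{CM}. Mixing is the expected property of a hyperbolic billiard (see \cite{CM,GSG}). We include a proof because we need it for arbitrary cone angles. The proof uses the weak limit form of Hopf's argument due to Babillot \cite{Bab} and Coud\`ene \cite{Cou}, and one theorem on functions of bounded variation \cite{AFP}. The passage from mixing to equidistribution by thickening is due to Margulis; see \cite{Mar,EM}.

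\section{Background on cone surfaces}\label{secback}

Here we fix notation and state the form of Theorem~\ref{main} that we will actually prove.

\head{Saddle connections.}
Let $M$ be a closed connected oriented hyperbolic surface with finitely many cone points, of arbitrary positive angles. Let $\Sigma\subset M$ be a nonempty finite set containing the cone points. It may also contain points of angle $2\pi$. For $x\in\Sigma$, let $S_x$ be the circle of directions at $x$; its length is the cone angle.

For $\theta\in S_x$, let $\tau(\theta)\in(0,\infty]$ be the first positive time at which the geodesic with initial direction $\theta$ meets $\Sigma$. If $\tau(\theta)<\infty$, we call $\theta$ a {\em cut}, and the segment of length $\tau(\theta)$ a {\em saddle connection}. A segment of bounded length crosses a bounded number of triangles of a geodesic triangulation, so there are finitely many saddle connections of bounded length.

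Fix $\ell>0$ smaller than the length of every saddle connection. Fix $R\in(0,1)$ such that the balls $B(v,R)$, $v\in\Sigma$, are disjoint standard cones. The letter $C$ denotes constants that depend only on $(M,\Sigma)$.

\begin{theorem}\label{cone}
Let $x,y\in\Sigma$, and let $I\subset S_x$ and $J\subset S_y$ be arcs of positive length. The number of saddle connections of length at most $T$, with initial direction in $I$ and arrival direction in $J$, is asymptotic to $|I|\,|J|\,e^T/(4\pi\Area M)$.
\end{theorem}

\head{Developing a beam.}
Identify an arc of $S_x$ of length less than $\pi$ with an arc of directions at a point $o\in\Hyp$. The {\em visible domain} is
\[
\Omega=\{\exp_o(t\theta)\;:\;0<t<\tau(\theta)\}.
\]
Following geodesics defines a local isometry $\Omega\to M\setminus\Sigma$. For a cut $\theta$ we write $p(\theta)=\exp_o(\tau(\theta)\theta)$.

\head{The three flows.}
Let $Y$ be the unit tangent bundle of $M\setminus\Sigma$, and let $m$ be its Liouville probability measure. The connected manifold $Y$ is locally modeled on $\mathrm{PSL}_2\R$. It carries the geodesic flow $g_t$, the stable horocycle flow $h_r$ and the unstable horocycle flow $h^*_r$.

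Their generators $X,H,H^*$ form a frame, and $[H,H^*]$ is a nonzero multiple of $X$. For each flow, the orbits that run into $\Sigma$ form a countable union of surfaces. So the flows are defined for all time almost everywhere, and they preserve $m$.

Let $G_r\subset Y$ be the set of vectors $v$ such that $g_th_\rho v$ is defined for all $0\le\rho\le r$ and $t\ge0$. Developing the strip swept out by these geodesics gives
\begin{equation}\label{commute}
g_th_\rho v=h_{\rho e^{-t}}\,g_tv\qquad(v\in G_r,\ \ 0\le\rho\le r,\ \ t\ge0).
\end{equation}
For $\theta\in S_x$ and $0<t<\tau(\theta)$, we write $g_t\theta\in Y$ for the velocity at time $t$ of the geodesic with initial direction $\theta$.

\section{The cuts of a beam}\label{seccuts}

For an arc $I\subset S_x$, let $n(I,T)$ be the number of cuts $\theta\in I$ with $\tau(\theta)\le T$. The goal of this section is a bound that is uniform in the arc:

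\begin{theorem}\label{growth}
For all $x\in\Sigma$, all arcs $I\subset S_x$ and all $T\ge0$,
\[
n(I,T)\le C\big(|I|\,e^T+e^{T/2}\big).
\]
\end{theorem}

\head{Thin beams.}
When a cone point splits a thin beam, only one of the two halves can be split again in the near future. This gives a linear bound.

\begin{lemma}\label{thin}
For every $L>0$ there is $\epsilon>0$ with the following property. Let $t\ge0$, and let $I\subset S_x$ be an arc with $|I|\le\epsilon e^{-t}$ on which $\tau>t$. Then $n(I,t+L)\le 2L/\ell+1$.
\end{lemma}

\begin{proof}
Put $w=\epsilon e^L$, and take $\epsilon$ so small that $w\le\min(1,\ell/2)$. Let $K$ be the finite set of cuts in $I$ with $\tau\le t+L$. Choose $\theta_0\in K$ with $\tau$ minimal. Let $v\in\Sigma$ be the endpoint of its saddle connection, and $\psi\in S_v$ its arrival direction. Write $p_0=p(\theta_0)$.

Suppose that $K$ has elements to the left of $\theta_0$. Let $\theta_1$ be one of them with $\tau$ minimal, and write $p_1=p(\theta_1)$. Interior points of the segment $[p_0,p_1]$ lie in directions strictly between $\theta_0$ and $\theta_1$, where $\tau\ge\tau(\theta_1)$. By convexity they are at distance less than $\tau(\theta_1)$ from $o$. So they lie in $\Omega$, and $[p_0,p_1]$ projects to a saddle connection starting at $v$.

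The point $p_1$ is within $|I|\sinh(t+L)\le w$ of $q=\exp_o(\tau(\theta_1)\theta_0)$. Hence
\[
\ell\le d(p_0,p_1)\le \tau(\theta_1)-\tau(\theta_0)+w\le L+1 ,
\]
and in particular
\begin{equation}\label{gap}
\tau(\theta_1)\ge\tau(\theta_0)+\ell/2 .
\end{equation}
Let $\beta>0$ be the angle at $p_0$ of the triangle $p_0qp_1$. It is acute, since the opposite side is not the longest. By the law of sines, $\sin\beta\le\sinh w/\sinh\ell$. The new saddle connection leaves $v$ at angle $\pi-\beta$ from $\psi$, measured through the left side of the incoming ray.

If $K$ also had elements to the right of $\theta_0$, we would get a second saddle connection, leaving $v$ at angle $\pi-\beta'$ from $\psi$ through the right side. The directions of these two connections differ by $2\pi-(\beta+\beta')$ modulo the cone angle at $v$. But there are only finitely many saddle connections of length at most $L+1$. So there is $\eta=\eta(L)>0$ such that no two of them, starting at the same point, have directions differing by $2\pi-b$ with $0<b<\eta$. Choose $\epsilon$ so small that $\beta,\beta'<\eta/2$. Then this case cannot occur.

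Thus $K\setminus\{\theta_0\}$ lies on one side of $\theta_0$, and by \eqref{gap} it satisfies $\tau\ge\tau(\theta_0)+\ell/2$. Repeat the argument in the subarc on that side. The values of $\tau$ on $K$ are therefore $\ell/2$-separated, and they lie in $(t,t+L]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
Fix $L$ with $k:=2L/\ell+2\le e^{L/2}$, and take $\epsilon$ from Lemma~\ref{thin}. Put $n_j=n(I,jL)+1$, so that $n_0=1$. Removing the cuts with $\tau\le jL$ divides $I$ into at most $n_j$ arcs. Subdivide these into at most $n_j+|I|e^{jL}/\epsilon$ arcs of length at most $\epsilon e^{-jL}$. Each contains at most $k-1$ cuts with $\tau\le(j+1)L$. Hence
\[
n_{j+1}\le k\,n_j+k\,|I|\,e^{jL}/\epsilon .
\]
Since $k\le e^{L/2}$, summing a geometric series gives $n_j\le e^{jL/2}+C|I|e^{jL}$.
\end{proof}

\head{Two consequences.}
Reversing saddle connections and applying Theorem~\ref{growth} at their endpoints gives:

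\begin{corollary}\label{arrive}
Let $F$ be a finite set of directions at points of $\Sigma$, and let $\eta\ge0$. At most $C|F|(\eta e^T+e^{T/2})$ saddle connections of length at most $T$ have arrival direction within $\eta$ of $F$.
\end{corollary}

The second consequence is that almost every ray from {\em any} source has a stable manifold.

\begin{corollary}\label{strip}
Let $x\in\Sigma$. For almost every $\theta\in S_x$ there is $c>0$ such that $g_s\theta\in G_c$ for all $s\in[1,2]$.
\end{corollary}

\begin{proof}
The directions within $e^{-3j/2}$ of a cut with $\tau\le j+5$ have measure at most $Ce^{-j/2}$. By the Borel--Cantelli lemma, almost every $\theta$ is not a cut and lies in only finitely many of these sets. For such $\theta$ there is $c_\theta>0$ such that, for every $t\ge0$, no cut with $\tau\le t+4$ is within $c_\theta e^{-3t/2}$ of $\theta$.

Now let $s\in[1,2]$ and $0\le\rho\le c\le1/2$. In the developed picture, the base point of $g_th_\rho g_s\theta$ is within $ce^{-t}$ of $\exp_o((s+t)\theta)$. So it is at distance at most $t+3$ from $o$, in a direction within $Cce^{-2t}$ of $\theta$. For small $c$ all these points lie in $\Omega$.
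\end{proof}

\section{Mixing}\label{secmix}

The result of this section is:

\begin{theorem}\label{mix}
The geodesic flow on $(Y,m)$ is mixing.
\end{theorem}

Hopf's argument shows that a weak limit is invariant under the horocycle flows, except where a cone point intervenes. We will see that such a function has bounded variation, and then that it has no jumps.

\head{Singular sets.}
Let $Z^+\subset Y$ be the set of vectors whose forward geodesic meets $\Sigma$. Let $Z^+_j$ be the closed subset where this happens by time $j+1$. Define $Z^-$ using backward geodesics.

Each of $Z^\pm$ is a countable union of smooth surfaces. In a chart, each surface is an open piece of the set of vectors whose geodesic passes through a fixed point of $\Hyp$. The Jacobi fields given by $H$ and $H^*$ have norms $e^{-t}$ and $e^t$, and never vanish. So $H$ and $H^*$ are transverse to all these surfaces. The set $Z^+\cap Z^-$ consists of the vectors tangent to saddle connections, and is a countable union of curves.

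\head{Almost invariant functions.}
Define a closed subspace of $L^2(Y)$ by
\[
\mathcal H=\{F\;:\;F\circ h_r=F\text{ almost everywhere on }G_r,\text{ for every }r>0\}.
\]
Define $\mathcal H^*$ in the same way, using $h^*_r$ and the backward flow.

\begin{lemma}\label{measure}
If $F\in\mathcal H$ is bounded, the distribution $HF$ is a finite measure concentrated on $Z^+$. If $F\in\mathcal H^*$ is bounded, $H^*F$ is a finite measure concentrated on $Z^-$.
\end{lemma}

\begin{proof}
For $0<d\le1$, let $B_j(d)$ be the set of vectors whose geodesic is within $d$ of $\Sigma$ at some time in $[j,j+1]$. Almost every such geodesic spends time at least $d$ within $2d$ of $\Sigma$ during $[j,j+2]$. The vectors within $2d$ of $\Sigma$ have measure at most $Cd^2$. By invariance of $m$ we get $m(B_j(d))\le Cd$.

Suppose $v\notin G_r$, with $r\le1$. Let $t$ be the first time at which the strip in \eqref{commute} meets $\Sigma$. At that time the geodesic of $v$ is within $re^{-t}$ of $\Sigma$. Hence
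\[
Y\setminus G_r\subset\bigcup_{j\ge0}B_j(re^{-j}),\qquad m(Y\setminus G_r)\le Cr .
\]
If $K\subset Y\setminus Z_j^+$ is compact and $r$ is small, then $K$ misses the sets in this union with index at most $j$. Thus $m(K\setminus G_r)\le Cre^{-j}$.

For $\varphi\in C_c^\infty(Y)$ with support $K$,
\[
\Big|\int F\,H\varphi\,dm\Big|=\lim_{r\to0}\frac1r\Big|\int\varphi\,(F\circ h_r-F)\,dm\Big|
\le2\|F\|_\infty\|\varphi\|_\infty\limsup_{r\to0}\frac{m(K\setminus G_r)}r .
\]
So $HF$ is a finite measure, and its mass outside $Z_j^+$ is at most $C\|F\|_\infty e^{-j}$. Let $j\to\infty$. The second statement is symmetric.
\end{proof}

\begin{lemma}\label{const}
Let $F\in\mathcal H\cap\mathcal H^*$. If $F$ and $XF$ are bounded functions, then $F$ is constant.
\end{lemma}

\begin{proof}
By Lemma~\ref{measure}, $F$ is locally of bounded variation. We use the following theorem \cite[Theorem~3.77]{AFP}. If $S$ is a smooth surface with unit normal $\nu$, then $F$ has traces $F^\pm$ on the two sides of $S$, and the restriction of the measure $DF$ to $S$ is $(F^+-F^-)\,\nu$ times area on $S$.

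Take for $S$ one of the surfaces that make up $Z^+$. The restriction of $H^*F$ to $S$ has density $(F^+-F^-)\langle H^*,\nu\rangle$ with respect to area. It is also concentrated on $S\cap Z^-$, which has area zero. Since $H^*$ is transverse to $S$, we get $F^+=F^-$ almost everywhere on $S$. So $DF$ has no mass on $Z^+$. As $HF$ is concentrated on $Z^+$, it follows that $HF=0$.

In the same way $H^*F=0$. Taking the commutator gives $XF=0$, and $Y$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mix}]
Write $U_tf=f\circ g_t$. Let $W^\pm$ be the closed span of all weak limit points of $U_tf$ as $t\to\pm\infty$, for $f\in L^2(Y)$. By \eqref{commute},
\[
\|(U_tf)\circ h_r-U_tf\|_{L^2(G_r)}\le\|f\circ h_{re^{-t}}-f\|_2\longrightarrow0\qquad(t\to+\infty).
\]
Hence $W^+\subset\mathcal H$. Similarly $W^-\subset\mathcal H^*$.

Next, $W^+=W^-$, as observed in \cite{Cou}. Indeed, $f\perp W^+$ if and only if $U_{-t}f\to0$ weakly as $t\to+\infty$. The orbit of $f$ stays in the closed span of the vectors $U_sf$, so this is equivalent to $\langle U_{-t}f,f\rangle\to0$. The last condition is unchanged when $t$ is replaced by $-t$.

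Now let $f\in C_c^\infty(Y)$, and let $F$ be a weak limit point of $U_tf$ as $t\to+\infty$. Then $F\in\mathcal H\cap\mathcal H^*$, $|F|\le\|f\|_\infty$ and $|XF|\le\|Xf\|_\infty$. By Lemma~\ref{const}, $F$ is the constant $\int f\,dm$. Such functions $f$ are dense in $L^2(Y)$, so the flow is mixing.
\end{proof}

\section{Expanding arcs}\label{secarcs}

We now pass from almost every vector to every source.

\begin{theorem}\label{equi}
Let $x\in\Sigma$, and let $I\subset S_x$ be an arc. For every Borel set $A\subset Y$ with $m(\partial A)=0$,
\[
\big|\{\theta\in I\;:\;g_t\theta\in A\}\big|\longrightarrow|I|\,m(A)\qquad(t\to\infty).
\]
\end{theorem}

\begin{proof}
Assume $|I|>0$. The normalized push-forwards of arc length are probability measures on $Y$, and so is $m$. It therefore suffices to prove convergence against each $\varphi\in C_c^\infty(Y)$.

Let $E_c$ be the set of $\theta\in I$ with $g_s\theta\in G_c$ for all $s\in[1,2]$. By Corollary~\ref{strip}, $|E_c|\to|I|$ as $c\to0$. The map
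\[
\Phi(\theta,s,\rho)=h_\rho g_s\theta
\]
is a local diffeomorphism where it is defined, since in charts it is the Iwasawa decomposition. For $0<\delta\le1$, it therefore sends Lebesgue measure on $E_c\times[1,1+\delta]\times[0,c]$ to a measure that is absolutely continuous with respect to $m$. By Theorem~\ref{mix}, the average of $\varphi\circ g_t\circ\Phi$ over this set tends to $\int\varphi\,dm$.

On the same set, \eqref{commute} gives
\[
|\varphi(g_t\Phi(\theta,s,\rho))-\varphi(g_{t+1}\theta)|\le\delta\|X\varphi\|_\infty+ce^{-t}\|H\varphi\|_\infty .
\]
Letting $t\to\infty$ and then $\delta\to0$, we see that the average of $\varphi(g_t\theta)$ over $E_c$ tends to $\int\varphi\,dm$. Finally let $c\to0$.
\end{proof}

\section{Proof for the hyperbolic plane}\label{sechyp}

In this section we prove Theorem~\ref{cone} and deduce Theorem~\ref{main} and Corollary~\ref{cor}. Fix $x,y\in\Sigma$. Theorem~\ref{equi} measures the rays from $x$ that pass within a small distance $r$ of $y$. To turn this into a count of rays that hit $y$, we show that few cuts come so close to $y$.

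\head{Grazing cuts.}
Let $0<r<R/4$. Call a cut $\theta\in S_x$ {\em grazing} for $(r,T)$ if there are directions arbitrarily close to $\theta$ whose rays are within $r$ of $y$ at some time
\[
t\in[T-1,T+1],\qquad t\ge\tau(\theta)+R/2 .
\]
Let $Q_r(T)$ be the number of grazing cuts.

\begin{lemma}\label{graze}
$\displaystyle\lim_{r\to0}\ \limsup_{T\to\infty}\ e^{-T}Q_r(T)=0$.
\end{lemma}

\begin{proof}
Fix $s\ge1$ and $\eta>0$. For $T\ge s$, Theorem~\ref{growth} shows that there are at most $Ce^{T-s}$ cuts with $\tau\le T-s$.

Consider a grazing cut $\theta$ with $T-s<\tau(\theta)\le T+1$. Let $v$ be its endpoint and $\psi$ its arrival direction. After passing $v$, the rays on the two sides of $\theta$ converge to the geodesics that leave $v$ in the directions $\psi\pm\pi$, for as long as those geodesics avoid $\Sigma$.

Let $F_s$ be the finite set of initial directions of saddle connections of length at most $s+2$. By compactness there is $r_0=r_0(s,\eta)>0$ with the following property. A geodesic that leaves a point of $\Sigma$ in a direction at least $\eta$ away from $F_s$ stays at distance more than $r_0$ from $\Sigma$ during the time interval $[R/2,s+1]$.

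So if $r<r_0$, one of the directions $\psi\pm\pi$ is within $\eta$ of $F_s$. By Corollary~\ref{arrive}, there are at most $C|F_s|(\eta e^T+e^{T/2})$ such cuts. Hence
\[
\limsup_{T\to\infty}e^{-T}Q_r(T)\le Ce^{-s}+C|F_s|\,\eta\qquad(r<r_0).
\]
Choose $s$ large and then $\eta$ small.
\end{proof}

\head{Passages.}
For $\zeta\in S_y$ and $0<\rho<r$, take the velocity of the geodesic that arrives at $y$ from the direction $\zeta$. Move it by parallel transport a distance $\rho$ to the left, perpendicular to itself. Call the resulting vector $w(\zeta,\rho)$. A ray makes a {\em passage} with label $\zeta$ when its velocity is $w(\zeta,\rho)$ for some $\rho\in(0,r)$. At that moment $y$ is on its right, and its distance to $y$ has a local minimum. Two passages of one ray are more than $R/2$ apart in time.

For arcs $I\subset S_x$, $J\subset S_y$ and an interval $\Delta\subset\R$, we introduce two quantities:
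\begin{itemize}
\item $N(I,J,\Delta)$ is the number of saddle connections with initial direction in $I$, arrival direction in $J$, and length in $\Delta$;
\item $\Theta(I,J,\Delta)$ is the set of $\theta\in I$ whose ray makes a passage with label in $J$ at a time in $\Delta$.
\end{itemize}
In the coordinates $g_uw(\zeta,\rho)$, the Liouville measure is $\cosh\rho\,d\rho\,d\zeta\,du/(2\pi\Area M)$. Let $\Delta_0$ be a fixed interval of length less than $R/2$. Applying Theorem~\ref{equi} to the flow box $\zeta\in J$, $0<\rho<r$, $0\le u\le|\Delta_0|$, we get
\begin{equation}\label{flux}
|\Theta(I,J,T+\Delta_0)|\longrightarrow\frac{|I|\,|J|\,|\Delta_0|\sinh r}{2\pi\Area M}\qquad(T\to\infty).
\end{equation}

\head{Strands.}
Work in the developed picture of a short arc of $S_x$. Let $p\in\Hyp$ lie in the direction $\theta_p$ from $o$, at a large distance $t_p$. Let $I_p$ be the open arc of directions whose lines pass $p$ at a distance $\rho\in(0,r)$, with $p$ on their right. Its right endpoint is $\theta_p$. Let $t(\theta)$ be the time at which the line $\theta$ is closest to $p$.

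In the right triangle formed by $o$, $p$ and this closest point, we have $\sinh\rho=\sinh t_p\sin|\theta-\theta_p|$. The angle at $p$ has cosine $\tanh\rho/\tanh t_p$. Therefore
\begin{equation}\label{trig}
|I_p|=(2+o(1))\,e^{-t_p}\sinh r\quad(t_p\to\infty),\qquad|t(\theta)-t_p|\le r,
\end{equation}
and the angle at $p$ is $\pi/2-O(r)$.

Consider the set of $\theta\in I_p$ such that $\tau(\theta)>t(\theta)$ and the ray $\theta$ makes a passage at time $t(\theta)$, with $y$ developing to $p$. This set is open. A {\em strand} is a pair $(p,O)$, where $O$ is a component of this set. Every passage of a ray belongs to a strand. Every saddle connection from $x$ to $y$ determines a strand, with $p$ its developed endpoint and $\theta_p$ the right endpoint of $O$. Call a strand {\em full} if it comes from a saddle connection and $O=I_p$.

\begin{lemma}\label{strand}
Let $\Delta\subset[T-\frac12,T+\frac12]$ be an interval with $|\Delta|+2r<R/2$. The strands with $t_p\in\Delta$ have disjoint arcs $O$, and at most $2Q_r(T)$ of them are not full.
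\end{lemma}

\begin{proof}
A ray that lies in two such arcs makes two passages less than $R/2$ apart. These are the same passage, so the strands coincide.

Let $(p,O)$ be a strand, and let $\theta$ be an endpoint of $O$ other than the left endpoint of $I_p$. Then $\theta$ is a cut with $\tau(\theta)\le t(\theta)$, where $t(\theta_p)=t_p$. Indeed, for $\theta\in I_p$ the strand could otherwise be extended. For $\theta=\theta_p$, the limiting ray reaches $y$ at time $t_p$ unless it meets $\Sigma$ earlier.

The parts of the rays of $O$ that are within distance $R$ of $p$ project into the standard cone $B(y,R)$, and their distance to $y$ equals their distance to $p$. So either $p(\theta)=p$, or $d(p(\theta),p)\ge R$. In the first case $\theta=\theta_p$, and the strand comes from a saddle connection. In the second case $t(\theta)-\tau(\theta)\ge R-r>R/2$, so $\theta$ is grazing.

Thus a strand that is not full has a grazing cut as an endpoint. By disjointness, each cut is an endpoint of at most two of our strands.
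\end{proof}

\begin{proof}[Proof of Theorem~\ref{cone}]
By subdividing we may assume that $I$ and $J$ are short. Put
\[
c=\frac{|I|\,|J|}{4\pi\Area M}.
\]
Fix $0<\delta<R/4$, let $\Delta$ be an interval with endpoints $T$ and $T+\delta$, and take $r$ much smaller than $\delta$.

Along a strand that comes from a saddle connection, the direction, label and time of the passage differ from the initial direction, arrival direction and length of the connection by at most $\kappa=Cr$, once $T$ is large. This follows from \eqref{trig} and the estimate of the angle at $p$. Write $I^\kappa,J^\kappa,\Delta^\kappa$ for the $\kappa$-neighborhoods of $I,J,\Delta$.

All but $2Q_r(T)$ of the connections counted by $N(I,J,\Delta)$ give full strands. These have disjoint arcs, which lie in $\Theta(I^\kappa,J^\kappa,\Delta^\kappa)$. So
\[
\big(N(I,J,\Delta)-2Q_r(T)\big)\cdot(2+o(1))\,e^{-T-\delta}\sinh r\ \le\ |\Theta(I^\kappa,J^\kappa,\Delta^\kappa)| .
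\]
Conversely, $\Theta(I,J,\Delta)$ is covered by the full strands of connections counted by $N(I^\kappa,J^\kappa,\Delta^\kappa)$, together with at most $2Q_r(T)$ other strands. So
\[
|\Theta(I,J,\Delta)|\ \le\ \big(N(I^\kappa,J^\kappa,\Delta^\kappa)+2Q_r(T)\big)\cdot(2+o(1))\,e^{-T+\kappa}\sinh r .
\]
Apply the second inequality with $I,J,\Delta$ shortened by $2\kappa$ at each end. In both inequalities use \eqref{flux}, cancel $\sinh r$, and let $r\to0$. By Lemma~\ref{graze} we obtain
\[
c\,\delta\ \le\ \liminf_{T\to\infty}e^{-T}N(I,J,\Delta)\ \le\ \limsup_{T\to\infty}e^{-T}N(I,J,\Delta)\ \le\ c\,\delta\,e^{\delta}.
\]

Now sum over the intervals $(T-j\delta,\,T-(j-1)\delta]$ for $1\le j\le k$. By Theorem~\ref{growth}, shorter connections contribute at most $Ce^{T-k\delta}$. Letting $k\to\infty$, we find that every limit point of $e^{-T}N(I,J,[0,T])$ lies between $c\delta/(e^\delta-1)$ and $c\delta e^\delta/(e^\delta-1)$. Let $\delta\to0$.
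\end{proof}

\head{From cone surfaces to polygons.}
Let $M$ be obtained by gluing two copies of $P$ along the boundary. It is a closed oriented hyperbolic cone surface of area $2\Area P$. Geodesics that avoid the vertices project to light rays.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Sigma$ consist of the preimages of the vertices and of $x$ and $y$. Lift $I$ to the first copy of $P$. Apart from the finitely many rays that run along a side, the rays to be counted correspond to geodesics that avoid the vertices, start in $I$, and arrive in one of the two lifts of $J$. By Theorem~\ref{cone}, the number of those that are saddle connections is asymptotic to
\[
2\cdot\frac{|I|\,|J|}{4\pi\cdot2\Area P}\,e^T=\frac{|I|\,|J|}{4\pi\Area P}\,e^T .
\]

The remaining geodesics pass through a preimage of $x$ or $y$ on the way, and so are concatenations of at least two saddle connections. We show that there are $o(e^T)$ of them. A first connection of length $t$ has a unique straight continuation, which meets $\Sigma$ at most $(T-t)/\ell$ more times before time $T$.

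Fix $s\ge1$. By Theorem~\ref{growth}, first connections of length at most $T-s$ contribute at most
\[
C\sum_{j\ge0}(s+j+1)\,e^{T-s-j}\le Cs\,e^{T-s}.
\]
If the first connection is longer than $T-s$, the second has length less than $s$. The arrival direction of the first then lies in a finite set that depends only on $s$. By Corollary~\ref{arrive} with $\eta=0$, these contribute $O_s(e^{T/2})$. Let $T\to\infty$ and then $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) is immediate. Part (iii) follows by summing Theorem~\ref{main} over ordered pairs of vertices. For (ii), add the preimages of the finite set to $\Sigma$. Theorem~\ref{cone} still gives a saddle connection from a preimage of $x$ to a preimage of $y$, and its projection avoids the set.
\end{proof}

\section{Proof for the sphere}\label{secsphere}

It remains to prove Theorem~\ref{sphere}. We describe a triangle that returns each ray to the point where it entered, and then use such triangles to separate a chain of chambers.

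\head{Wedges.}
Let $k$ be a positive integer. A {\em wedge} $W$ is a triangle bounded by two meridians that meet at the north pole at angle $\pi/2k$, and by an arc of the equator, called its {\em base}. We use the same name for any congruent triangle.

\begin{lemma}\label{wedge}
Suppose a ray goes into $W$ from a point $p$ in the relative interior of the base. Unless it hits the pole, its next meeting with the base is at $p$.
\end{lemma}

\begin{proof}
The reflections in the two meridians generate a dihedral group $D$ of order $4k$. The wedge is a fundamental domain for $D$ on the northern hemisphere. The ray is the image, under the folding map onto $W$, of a great circle through $p$. This circle first returns to the equator at $-p$. The point $-p$ is the image of $p$ under the rotation by $\pi$ about the polar axis. That rotation is the $k$-th power of the rotation by $\pi/k$, so it belongs to $D$. Hence $-p$ folds to $p$.
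\end{proof}

\head{The room.}
Choose an integer $n$ with $3/(n+1)<\varepsilon$. Let $U$ be a neighborhood of a meridian segment running from latitude $-\pi/4$ to latitude $\pi/4$. Take $U$ to be a topological disk inside the $\varepsilon$-neighborhood of the segment. Small rotations about the polar axis give $n$ disjoint segments of length $\pi/2$ in $U$. Also choose $n+1$ disjoint congruent triangles $A_0,\dots,A_n\subset U$, called {\em chambers}, that miss these segments. Let $a$ be the area of one chamber.

Thicken the $i$-th segment to a wedge $W_i$, with its apex at one end of the segment and the midpoint of its base at the other. For large $k$, the wedges and chambers are pairwise disjoint and lie in $U$.

In the relative interior of the base of each $W_i$ choose two disjoint segments, called {\em doors}. Join one door to $A_{i-1}$ and the other to $A_i$ by thin polygonal corridors in $U$. The corridors leave the base perpendicularly, and are otherwise disjoint from each other and from all wedges and chambers. They can be drawn one at a time, since at each stage the pieces form disjoint closed disks, whose complement in $U$ is connected. Make the wedges and corridors so thin that their total area is less than $a$.

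Let $C_j$ be the union of $A_j$ and the corridors attached to it. Then
\[
P=C_0\cup W_1\cup C_1\cup\dots\cup W_n\cup C_n
\]
is a chain of disks glued along boundary arcs. So it is a simple polygon. The endpoints of the doors are vertices of $P$.

\begin{proof}[Proof of Theorem~\ref{sphere}]
By Lemma~\ref{wedge}, a ray that enters $W_i$ through a door either stops at a vertex or leaves through the same door. Hence a ray that enters the interior of $C_j$ stays, from then on, in the union of $C_j$ and the adjacent wedges. In particular, no ray meets two chambers.

A ray that starts in $C_j$ can meet no chamber other than $A_j$. A ray that starts in $W_i$ can leave it only through one of its two doors, so it can meet only $A_{i-1}$ or $A_i$. Thus the light from any point of $P$ lies in the union of two chambers, the wedges and the corridors. This is a closed set of area less than $3a$. Since $\Area P>(n+1)a$, its area is less than $\varepsilon\Area P$.
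\end{proof}

Two wedges and three chambers already give a spherical polygon that cannot be illuminated from any of its points.

\end{document}
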